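\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dgn}{degen}
\DeclareMathOperator{\spn}{span}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\title[A Halving Argument for Purely Inseparable Surface Singularities]
{A Halving Argument for the Resolution of Purely Inseparable Surface Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Hauser and Wagner on
surfaces $x^p+F(y,z)=0$ in characteristic $p$. The invariant is a pair of
natural numbers read off from the Newton polygon of $F$. Its first entry is the
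largest multiplicity of a zero, in the torus, of the differential of a face
polynomial. A translational blowup cuts this entry at least in half. A monomial
blowup does not raise it, and lowers the second entry. Kangaroo points and
quasi-monomials need no separate treatment.
\end{abstract}

\maketitle

{\small\tableofcontents}


\section{Introduction}

\noindent This note gives a new proof of the main theorem of Hauser and Wagner
\cite[Theorem 1]{HW}. The theorem concerns a surface $x^p+F(y,z)=0$ in
characteristic $p$. It provides a local invariant which drops under point
blowups, and it asserts that finitely many such blowups either lower the order
of the surface or turn $F$ into a monomial modulo $p$-th powers.

The difficulty is that the familiar measures of $F$, such as its residual order
or the height of its Newton polygon, can go up under a blowup. The points where
this happens are called \emph{kangaroo points}. In \cite{HW} the increase is
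offset by a correction term, the \emph{bonus}, and the corrected height is
supplemented by a slope which is maximized over the coordinates subordinate to
a flag.

We measure something else. Each edge of the Newton polygon carries a polynomial
$\Phi$, and we record the largest order to which $d\Phi$ vanishes at a point
off the coordinate axes. Monomial blowups only move edges around or discard
them, so they cannot raise this number. At any other point of the exceptional
divisor there are coordinates in which it is at most half of what it was. The
reason is elementary: if a polynomial of degree $h$ has a root of highest
multiplicity at $0$, then every other root has multiplicity at most $h/2$.

\medskip
\noindent\emph{Advantages of the invariant}: (1) It lies in $\N^2$ and involves
no flag, no exceptional divisor and no correction term. (2) It is a plain
minimum over all coordinates. To see that it drops, it is enough to exhibit one
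good coordinate system after the blowup. (3) It drops whenever $F$ is not yet a
monomial modulo $p$-th powers. This includes the quasi-monomials, which
\cite{HW} sets aside and treats by blowing up curves. (4) The proof consists of
one lemma and two substitutions. It uses no result on resolution, not even for
plane curves.

\medskip
\noindent\emph{Drawbacks of the invariant}: (5) Differentials do not see
$p$-th powers, so the argument does not cover $x^{p^e}+F$ for $e\geq 2$.
(6) The root count is particular to two variables.


\section{Context}

\noindent Equations of this type were treated by Abhyankar \cite{Ab}, whose
argument is explained by Cutkosky in \cite{Cu}, and by Hironaka \cite{Hi} as
part of the resolution of arbitrary surfaces. Moh \cite{Mo} bounded the
increase of the residual order, and Hauser \cite{Ha} described when it occurs.
Invariants which decrease throughout the resolution of surfaces of any order
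were constructed by Cossart and Schober \cite{CS} and by Hauser and Perlega
\cite{HP}. These are more general than ours, and much more elaborate.

The idea of studying $F$ through $dF$ is due to Giraud \cite{Gi}; see \cite{Po}
for a recent application. His theorem is global and also yields the
monomialization of $F$ modulo $p$-th powers. Its proof first makes the divisor
of zeros of $dF$ a normal crossings divisor, by embedded resolution of curves.
It then follows the colength of the non-divisorial part of a logarithmic
Jacobian ideal, separately at crossing points and at smooth points of that
divisor. Here there is a single stage, and no colength has to be estimated.

Several further ideas are borrowed. Nondegeneracy with respect to the Newton
polygon goes back to Kouchnirenko \cite{Ko}. It was used for plane vector
fields by Brunella and Miari \cite{BM}, and Pelletier \cite{Pe} desingularized
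such fields by weighted blowups. Molina-Samper \cite{MS} showed that
nondegeneracy of a holomorphic foliation is preserved by monomial blowups;
paragraph (H) below is a quantitative form of this in our setting. The
coordinate change in Lemma \ref{halving} is modeled on the Newton--Puiseux
algorithm and on Hironaka's preparation of the polygon. Counting the roots of a
derivative is the device behind Moh's bound. Finally, a halving of the residual
order ahead of a kangaroo point, followed by an increase by $1$, appears in
\cite{Ha} and \cite[Section 10]{HW}. There the small values have to be examined
separately.

What appears to be new is the use of the multiplicity of the degenerate points
as the invariant, and the fact that for this number the halving holds with no
error term.


\section{Results}

\noindent Throughout, $K$ is an algebraically closed field of characteristic
$p>0$. Let $R$ be the completed local ring of a smooth surface over $K$ at a
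closed point $a$. \emph{Coordinates} are regular parameter systems $(y,z)$ of
$R$. For any coordinates, $R=K[[y,z]]$, and the subring of $p$-th powers is
$R^p=K[[y^p,z^p]]$, the kernel of $d$. Hence a class $f\in R/R^p$ has exactly
one representative containing no monomial of $R^p$. We call it the
\emph{expansion} of $f$ in these coordinates. It is obtained from any
representative by deleting the $p$-th power monomials. A class $f\neq0$ is
\emph{monomial} if, in some coordinates, its expansion is a monomial times a
unit.

Suppose that $f$ has a representative $F$ of order $\geq p$. Let $\pi$ be the
blowup of $a$, with exceptional divisor $E$, and let $a'\in E$ be a closed
point. The \emph{transform} $f'$ of $f$ at $a'$ is the class of
$F'=e^{-p}\pi^*F$, where $e$ is a local equation of $E$. It does not depend on
the choice of $F$. A change of $e$ multiplies it by the $p$-th power of a unit,
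which will not affect the invariant.

\begin{Theo}\label{main}
Let $X\subset\A^3$ be the surface defined by
\[
G(x,y,z)=x^p+F(y,z),
\]
where $F$ has order $\geq p$ at the origin $a$ of $\A^2$ and is not a $p$-th
power. Let $f$ be the class of $F$ modulo $p$-th powers.

\smallskip
\noindent{\rm(i)} There is a local invariant $i_a(f)\in\N^2$ which equals
$(0,0)$ if and only if $f$ is monomial. If $f$ is not monomial, then
\[
i_{a'}(f')<i_a(f)
\]
in the lexicographic order, for every closed point $a'\in E$.

\smallskip
\noindent{\rm(ii)} There is a finite sequence of point blowups such that, at
every closed point above the origin, either the strict transform of $X$ has
order $<p$, or the transform of $f$ is monomial. In the second case the strict
transform is given in formal coordinates by $x^p+y^rz^s$ with
$(r,s)\notin p\N^2$.

\smallskip
\noindent The same holds for a surface in a smooth threefold which has an
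equation of this form in formal coordinates at a closed point.
\end{Theo}

\begin{Rem}
The theorem is stated in \cite{HW} for $f$ not a quasi-monomial; we do not need
this hypothesis. The exclusion of monomial $f$ in (i) is tacit there and cannot
be avoided, since $F=y^pz$ satisfies $z^{-p}F(yz,z)=F$. If $F$ is a $p$-th
power, then $X$ is a non-reduced smooth surface. Once $f$ is monomial, the order
of $X$ is lowered by a standard combinatorial procedure
\cite[Section 8]{HW}, which is not part of the theorem.
\end{Rem}


\section{The resolution invariant}

\noindent The \emph{order} of a polynomial $1$-form $\omega=P\,dy+Q\,dz$ at a
point $\xi\in K^2$ is
\[
\ord_\xi\omega=\min(\ord_\xi P,\ \ord_\xi Q).
\]
It is preserved by pullback under a local isomorphism, and by multiplication
with a function not vanishing at $\xi$. For $\omega\neq0$ it is bounded
independently of $\xi$, by the degree of a nonzero coefficient. We write
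$T=(K^*)^2$ for the torus.

Let $F$ be the expansion of a class $f\neq0$ in coordinates $(y,z)$. A
\emph{weight} is a pair $w=(k,q)$ of coprime positive integers. It assigns to
$y^iz^j$ the value $ki+qj$. Let $F_w$ be the sum of the terms of $F$ of least
value. These polynomials correspond to the vertices and bounded edges of the
Newton polygon of $F$, so there are finitely many of them. As $F$ contains no
$p$-th power monomial, $dF_w\neq0$. We can therefore define the
\emph{degeneracy} of $F$ as the natural number
\[
\dgn(F)=\max\{\ord_\xi dF_w\ ;\ w\text{ a weight},\ \xi\in T\}.
\]
Next write $F=y^rz^s\,U$ with $U$ divisible neither by $y$ nor by $z$. The
\emph{span} of $F$ is
\[
\spn(F)=\ord U(y,0)+\ord U(0,z),
\]
that is, the height plus the width of the Newton polygon. The invariant is the
lexicographic minimum
\[
i_a(f)=\min\,\bigl(\dgn(F),\ \spn(F)\bigr),
\]
taken over the expansions $F$ of $f$ in all coordinates at $a$. The minimum is
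attained because $\N^2$ is well ordered.

We have $\spn(F)=0$ if and only if $U$ is a unit. In that case each $F_w$ is a
single term whose differential has no zero in $T$, so $\dgn(F)=0$ too. Hence
$i_a(f)=(0,0)$ if and only if $f$ is monomial. Also, if $u$ is a unit, then
$u^pf$ has expansion $u^pF$, with the same degeneracy and span as $F$. So
$i_a(u^pf)=i_a(f)$.


\section{Logical structure of the proof of Theorem \ref{main}}

\noindent Both parts of the theorem come from the following statement, in which
nothing is assumed to be minimal.

\begin{Prop}\label{drop}
Let $F$ be the expansion of $f\neq0$ in coordinates $(y,z)$ at $a$, and assume
$\ord F\geq p$ and $\spn(F)>0$. Then
\[
i_{a'}(f')<\bigl(\dgn(F),\ \spn(F)\bigr)
\]
for every closed point $a'\in E$. Moreover, $f'$ is monomial at all but
finitely many $a'$.
\end{Prop}

Part (i) of the theorem is this inequality for coordinates which realize
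$i_a(f)$. Part (ii) follows by induction in section \ref{termination}.

To prove the proposition we use the three \emph{moves} of \cite{HW}. Every
closed point $a'\in E$ has coordinates, again called $(y,z)$, in which $f'$ is
represented by one of the following series:
\begin{itemize}
\item[(T)] $F'=z^{-p}F((y+t)z,z)$ with $t\in K^*$ (translational move),
\item[(H)] $F'=z^{-p}F(yz,z)$ (horizontal move),
\item[(V)] $F'=y^{-p}F(y,yz)$ (vertical move).
\end{itemize}
After (T) we change the coordinate $y$ so that the degeneracy is halved. After
(H) and (V) we keep the coordinates; the degeneracy does not grow and the span
drops.


\section{Proof of Theorem \ref{main}}

\subsection{Decrease of the invariant}

We begin with the lemma on which the argument rests.

\begin{Lem}\label{halving}
Let the expansion of a class $f$ in coordinates $(y,z)$ be
\[
F=z^\beta\phi(y)+(\text{terms divisible by }z^{\beta+1}),
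\]
with $\phi$ a nonzero polynomial. Put
$h=\ord_{(0,1)}d\bigl(z^\beta\phi(y)\bigr)$.
\begin{itemize}
\item[(a)] If $h=0$, then $f$ is monomial.
\item[(b)] There is a series $A\in zK[[z]]$ such that the expansion
$\widetilde F$ of $f$ in the coordinates $(y-A(z),z)$ satisfies
$\dgn(\widetilde F)\leq h/2$.
\end{itemize}
\end{Lem}

\begin{proof}
Let $\alpha$ be the order of $\phi$ at $0$. The monomial $y^\alpha z^\beta$
occurs in $F$, so $p$ does not divide both $\alpha$ and $\beta$. Since $h$ is
the smaller of the orders of $\partial_y\phi$ and $\beta\phi$ at $0$, we get
\begin{equation}\label{h}
h=\alpha-1\ \text{ if } p\nmid\alpha,\qquad h=\alpha\ \text{ if } p\mid\alpha.
\end{equation}

(a) If $h=0$, then $\alpha\leq1$. So $z^{-\beta}F$ is a unit, or it forms a
coordinate system together with $z$. In both cases $f$ is monomial.

(b) \emph{Choice of $A$.} Starting from $F^{(0)}=F$, define $t_k\in K$ and
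$F^{(k)}$ for $k=1,2,\dots$ as follows. Let $(t_k,1)$ be a point of the line
$z=1$ at which the order of $dF^{(k-1)}_{(k,1)}$ is largest. Let $F^{(k)}$ be
$F^{(k-1)}(y+t_kz^k,z)$ with its $p$-th power monomials deleted. The
substitution $y\mapsto y+t_kz^k$ is homogeneous for the weight $(k,1)$ and
invertible, so it pulls $dF^{(k-1)}_{(k,1)}$ back to $dF^{(k)}_{(k,1)}$. On the
line $z=1$, the latter form thus has its largest order at $(0,1)$.

Put $A=\sum_{k\geq1}t_kz^k$. Then $\widetilde F$ is $F(y+A(z),z)$ with its
$p$-th power monomials deleted. It arises in the same way from $F^{(k)}$ by the
substitution $y\mapsto y+\sum_{j>k}t_jz^j$, which changes each monomial only by
terms of higher $(k,1)$-value. Hence $\widetilde F_{(k,1)}=F^{(k)}_{(k,1)}$, and
\begin{equation}\label{prepared}
\ord_{(t,1)}d\widetilde F_{(k,1)}\ \leq\ \ord_{(0,1)}d\widetilde F_{(k,1)}
\qquad\text{for all } k\geq1,\ t\in K.
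\end{equation}
As $A(0)=0$, the series $\widetilde F$ is still of the form
$z^\beta\phi(y)+(\text{terms divisible by }z^{\beta+1})$.

\smallskip
\emph{Degree bound.} Fix a weight $w=(k,q)$ and let $\Phi=\widetilde F_w$. A
monomial $y^iz^j$ of $\Phi$ has $j\geq\beta$ and $ki+qj\leq k\alpha+q\beta$.
Therefore $\deg_y\Phi\leq\alpha$, where $\deg_y$ is the degree as a polynomial
in $y$. Put $\Psi=\partial_y\Phi$ if this is nonzero, and $\Psi=\partial_z\Phi$
otherwise. Then $\Psi$ is a nonzero coefficient of $d\Phi$, and
\[
\deg_y\Psi\leq h.
\]
Indeed, in the first case $\deg_y\Psi\leq\alpha-1$. In the second case
$\deg_y\Phi$ is a multiple of $p$, so it can equal $\alpha$ only if
$p\mid\alpha$. In both cases \eqref{h} gives the bound.

\smallskip
\emph{Counting roots.} Being weighted homogeneous, $\Psi$ factors as
\[
\Psi=c\,y^rz^s\prod_{j=1}^m(y^q-c_jz^k),\qquad c,c_j\in K^*,\qquad r+qm\leq h.
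\]
Each binomial factor has order at most $1$ at every point of $T$, because $p$
does not divide both $k$ and $q$. So for all $\xi\in T$,
\[
\ord_\xi d\Phi\leq\ord_\xi\Psi\leq m.
\]
If $q\geq2$, this is at most $h/2$. If $q=1$, the scalings
$(y,z)\mapsto(\lambda^ky,\lambda z)$ multiply $d\Phi$ by constants, so we may
assume $\xi=(t,1)$. Then \eqref{prepared} gives
\[
\ord_\xi d\Phi\leq\ord_{(0,1)}d\Phi\leq\ord_{(0,1)}\Psi=r.
\]
Thus $\ord_\xi d\Phi\leq\min(r,m)\leq h/2$ in this case as well.
\end{proof}

We now prove Proposition \ref{drop}, one move at a time.

\subsection*{(T) Translational moves}

Let $n=\ord F$, and let $\Phi=F_{(1,1)}$ be the homogeneous part of $F$ of
degree $n$. With $\sigma(y,z)=((y+t)z,z)$ we have
\[
F'=z^{-p}\sigma^*F=z^{n-p}\,\Phi(y+t,1)+(\text{terms divisible by }z^{n-p+1}).
\]
The first summand is $z^{-p}\sigma^*\Phi$, and its differential is
$z^{-p}\sigma^*d\Phi$. The map $\sigma$ is a local isomorphism at $(0,1)$ and
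sends this point to $(t,1)\in T$. So this differential is nonzero, and its
order at $(0,1)$ is
\[
h=\ord_{(t,1)}d\Phi\ \leq\ \dgn(F).
\]
Deleting $p$-th power monomials does not change a differential. Hence Lemma
\ref{halving} applies to $f'$, with $\beta=n-p$ and with this value of $h$.

If $h=0$, then $f'$ is monomial, and $i_{a'}(f')=(0,0)$ is smaller than
$(\dgn(F),\spn(F))$. If $h>0$, then $f'$ has an expansion of degeneracy at most
$h/2<\dgn(F)$. This proves the inequality for the move (T).

The form $d\Phi$ is nonzero and has homogeneous coefficients, so it has only
finitely many zeros on the line $z=1$. Thus $h=0$ for all but finitely many
$t$. Since (H) and (V) account for just two points of $E$, the last assertion
of the proposition follows.

\subsection*{(H, V) Horizontal and vertical moves}

Degeneracy and span are symmetric in $y$ and $z$, so it suffices to treat (H).
Let $\sigma(y,z)=(yz,z)$. The passage from $F$ to $F'=z^{-p}\sigma^*F$ sends
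the exponent $(i,j)$ to $(i,i+j-p)$. This map is injective and preserves the
complement of $p\Z^2$, so $F'$ is already the expansion of $f'$. Comparing
values of monomials gives
\[
F'_{(k,q)}=z^{-p}\sigma^*F_{(k+q,q)},\qquad\text{hence}\qquad
dF'_{(k,q)}=z^{-p}\sigma^*dF_{(k+q,q)}.
\]
As $\sigma$ is an automorphism of $T$, we obtain $\dgn(F')\leq\dgn(F)$.

Write $F=y^rz^sU$ as in the definition of the span, and let $\nu=\ord U$. Then
$F'$ is a monomial times $U'=z^{-\nu}U(yz,z)$. Here $U'(y,0)$ is a nonzero
polynomial of degree at most $\nu$, and $U'(0,z)=z^{-\nu}U(0,z)\neq0$.
Therefore
\[
\spn(F')\leq\nu+\bigl(\ord U(0,z)-\nu\bigr)=\ord U(0,z)<\spn(F),
\]
the last step because $U$ is not a unit. This proves Proposition \ref{drop},
and with it part (i) of Theorem \ref{main}.\qed

\subsection{Termination}\label{termination}

We prove part (ii) by induction on $i_a(f)$. Since blowing up a closed point
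commutes with completion, we may work with a surface $X$ in a smooth threefold
which is given by $x^p+F(y,z)$ in formal coordinates at a point $b$.

Suppose first that $f$ is monomial. In suitable coordinates $F=y^rz^su+H^p$,
with $u$ a unit and, say, $p\nmid r$. Taking $x+H$ and $yu^{1/r}$ as new
coordinates turns the equation into $x^p+y^rz^s$, and no blowup is needed.

Otherwise blow up $b$, and let $X'$ be the strict transform. In the $x$-chart
it has the equation $1+x^{-p}F(xy,xz)$, so it misses the origin of that chart.
In the other two charts its equation is $x^p+F'$, with $F'$ the transform of
$F$ under the blowup of the plane. Over each closed point $a'\in E$ there is
thus exactly one point $b'$ of $X'$, namely the one with $x^p=-F'(a')$, and
these are all the closed points above $b$. After a translation of $x$, the
equation at $b'$ is
\[
x^p+\bigl(F'-F'(a')\bigr).
\]
Either it has order $<p$, or it is again of the form considered in the theorem,
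with class $f'$.

By Proposition \ref{drop}, there are only finitely many points $b'$ at which
the order is $p$ and $f'$ is not monomial. At each of them the invariant is
smaller than $i_a(f)$, so by induction finitely many point blowups above $b'$
achieve the assertion there. Blowups above one of these points do not affect
the other points of $X'$. Performing all of them completes the proof of Theorem
\ref{main}.\qed

\begin{Rem}
Consider the example $p=2$, $F=y^5z+y^3z^3+y^3z^8$ of \cite[Remark 11]{HW}. The
only bounded edge carries $\Phi=y^3z(y+z)^2$, and $d\Phi=(y+z)^2\,d(y^3z)$. So
$(\dgn(F),\spn(F))=(2,4)$. After the move (T) with $t=1$, the expansion of $f'$
is
\[
z^4(y^3+y^5)+z^9(1+y)^3 .
\]
The height of the polygon has gone up from $2$ to $3$. But the new edge carries
$y^3z^4+z^9$, whose differential $y^2z^4\,dy+z^8\,dz$ has no zero in $T$. Our
pair has dropped to $(0,8)$.
\end{Rem}

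\begin{Rem}
The monomials can be made compatible with the exceptional divisors at no extra
cost. Given a normal crossings divisor $D$ at $a$, admit in the definitions of
``monomial'' and of $i_a(f)$ only those coordinates for which
$D\subset\{yz=0\}$. After the blowup, replace $D$ by $E\cup\pi^{-1}(D)$. After
(H) and (V) this divisor lies in $\{yz=0\}$. After (T) it is $\{z=0\}$, and
Lemma \ref{halving} never changes $z$. So the proof applies unchanged.
\end{Rem}


\end{document}
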